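\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Bl}{Bl}

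\begin{document}

\title{On the local cohomology of secant varieties of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B15, 14J17, 14N07}
\keywords{Secant varieties, local cohomological dimension, Hodge filtration, Hilbert scheme of two points}

\begin{abstract}
Let $X\subset\PP^N$ be a $3$-very ample embedding of a complex projective variety with arbitrary singularities, and let $\Sigma$ be the union of the lines spanned by its subschemes of length two. We prove that $\lcd(\PP^N,\Sigma)$ equals $\lcd(\PP^N,X)-2$ or $\lcd(\PP^N,X)-3$, and we decide in every case which value occurs. This removes the smoothness hypothesis from results of Olano--Raychaudhury and Chen--Dirks--Olano--Raychaudhury. For large classes of singular $X$ we also identify the top local cohomology module of $\Sigma$ as a mixed Hodge module, and compute the generation level of its Hodge filtration.
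\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a projective variety of dimension $n\ge1$, with arbitrary singularities. We assume throughout that the embedding is \emph{$3$-very ample}: every subscheme of $X$ of length four spans a $\PP^3$. A \emph{$2$-secant line} is the span $\langle\xi\rangle$ of a subscheme $\xi\subset X$ of length two. Writing $X^{[2]}$ for the Hilbert scheme of such subschemes, we consider the \emph{secant variety}
\[
\Sigma:=\bigcup_{\xi\in X^{[2]}}\langle\xi\rangle\subseteq\PP^N .
\]
If $X$ is smooth, or has only hypersurface singularities, this is the closure $\Sigma'$ of the union of the lines through two distinct points of $X$ (see Lemma \ref{lci}). In general $\Sigma$ is the union of $\Sigma'$ and the embedded Zariski tangent spaces at the singular points. It may be reducible, and it is also known as the second cactus variety. When the two sets differ, $\Sigma$ is the better behaved one. For sufficiently ample embeddings it is cut out by minors \cite{BBF}, which can fail for $\Sigma'$ \cite{BGL}. Local cohomology will show the same contrast.

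For smooth $X$ and positive embeddings, the singularities of $\Sigma$ are by now well understood. Ullery proved normality \cite{Ull}, Chou and Song proved the Du Bois property \cite{CS}, and its higher analogues were examined in \cite{ORS}. Here we are concerned with two invariants of local cohomology. The \emph{local cohomological dimension} of a closed subset $Z\subseteq\PP^N$ is
\[
\lcd(\PP^N,Z):=\max\{j\mid \cH^j_Z(\cO_{\PP^N})\ne0\}.
\]
We write $\cH^{\rm top}_Z$ for the local cohomology sheaf in that degree. It underlies a mixed Hodge module. Its \emph{generation level} $\gl(\cH_Z^{\rm top})$ is the least $k$ such that the Hodge filtration satisfies $F_{k+i}=F_i\mathcal D_{\PP^N}\cdot F_k$ for all $i\ge0$; see \cite{MP}.

Put $q_X=N-n$. For smooth $X$, under a positivity condition called $(Q_n)$, Olano and Raychaudhury \cite[Theorem A]{OR} showed that $\lcd(\PP^N,\Sigma)$ is $q_X-2$ if $n=1$ or $H^1(\cO_X)\neq0$, and is $q_X-3$ otherwise. They also computed $\gl(\cH^{\rm top}_\Sigma)$. Chen, Dirks, Olano and Raychaudhury \cite{CDOR} then weakened $(Q_n)$ to $3$-very ampleness in the formula for $\lcd$. They described the modules $\cH^j_\Sigma(\cO_{\PP^N})$ for $j>\operatorname{codim}\Sigma$ together with their generation levels, and they treated higher secant varieties of smooth curves (see also \cite{Bro}). Both papers require $X$ to be smooth, so that the family of $2$-secant lines is a log resolution of $\Sigma$.

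Our main result computes $\lcd(\PP^N,\Sigma)$ with no hypothesis on the singularities of $X$. One type of singularity turns out to be exceptional. Let $\nu:\widetilde X\to X$ be the normalization. We call an isolated singular point $x\in X$ a \emph{corank one point} if $\nu^{-1}(x)$ is a single smooth point of $\widetilde X$, at which $d\nu$ has rank $n-1$.

\begin{introthm}\label{A}
For every projective variety $X\subset\PP^N$ embedded $3$-very amply,
\[
\lcd(\PP^N,\Sigma)=\begin{cases}\lcd(\PP^N,X)-2&\text{if one of {\rm(i)--(iii)} holds};\\ \lcd(\PP^N,X)-3&\text{otherwise},\end{cases}
\]
where the conditions are:
\begin{enumerate}
\item[(i)] $n=1$;
\item[(ii)] $H^1(X,\QQ)\ne0$;
\item[(iii)] $\lcd(\PP^N,X)=q_X$ and $X$ has a corank one point.
\end{enumerate}
\end{introthm}

A normal variety has no corank one points. It also satisfies $b_1(X)=2h^1(\cO_X)$, because $\mathrm{Pic}^0(X)$ is an abelian variety. So for normal $X$ the formula of \cite{OR} holds unchanged once $q_X$ is replaced by $\lcd(\PP^N,X)$.

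\begin{example}
Let $X$ be the projective cone over a projectively normal abelian variety of dimension $n-1\ge1$, re-embedded $3$-very amply. Then $\lcd(\PP^N,X)=N-2$ and $H^1(X,\QQ)=0$. Hence $\lcd(\PP^N,\Sigma)=N-5$, whatever the value of $n$.
\end{example}

Case (iii) is really needed. Moreover, the theorem becomes false if the embedding is only $2$-very ample, or if $\Sigma$ is replaced by $\Sigma'$; see Sect.~\ref{sharp}.

We turn to the Hodge filtration. For a non-zero mixed Hodge structure $V$, set $p(V):=\max\{p\mid F^pV_\CC\neq0\}$.

\begin{introthm}\label{B}
Assume either that $H^1(X,\QQ)\ne0$, and set $a=1$; or that none of {\rm(i)--(iii)} holds, and set $a=2$. Then there is a surjection of mixed Hodge modules
\[
\cH^{\rm top}_\Sigma\longrightarrow \cH^{\rm top}_X\otimes H^a(X,\QQ)^\vee,
\]
and therefore
\[
\gl(\cH^{\rm top}_\Sigma)\ge\gl(\cH^{\rm top}_X)+p\big(H^a(X,\QQ)\big).
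\]
The surjection is an isomorphism, and the inequality an equality, if $\lcd(\PP^N,X)\le N-a-1$ and one of the following holds:
\begin{enumerate}
\item $\lcd(\PP^N,X)\ge q_X+a$;
\item $\lcd(\PP^N,X)\ge q_X+a-1$ and $X$ has no corank one point;
\item $X$ is a local complete intersection (lci).
\end{enumerate}
\end{introthm}

For instance, every normal $X$ with $n\ge2$ and $H^1(\cO_X)\ne0$ satisfies $\gl(\cH^{\rm top}_\Sigma)=\gl(\cH^{\rm top}_X)+1$. For smooth $X$ we recover the values $1$ and $2$ found in \cite{OR,CDOR} whenever $\lcd(\PP^N,\Sigma)>\operatorname{codim}\Sigma$. Unlike Theorem \ref{A}, Theorem \ref{B} does not settle every case. Outside the stated range we do not determine the generation level, and $\cH^{\rm top}_\Sigma$ need not even be supported on $X$ (Example \ref{ex3}).

The next two statements extend \cite[Corollary C]{OR} and \cite[Theorem A(3)]{CDOR} respectively.

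\begin{introcor}\label{C}
The complex $\QQ_\Sigma[\dim\Sigma]$ is perverse if and only if $\dim\Sigma=2n+1$ and $X$ is either a curve, or a surface with $H^1(X,\QQ)=0$ and no corank one point.
\end{introcor}

\begin{introcor}\label{D}
Let $X$ be lci, with hyperplane class $\ell$, and let $1\le a\le n-1$. Put
\[
P^a=\coker\big(\ell:\widetilde H^{a-2}(X)(-1)\to H^a(X)\big),\qquad
K^a=\ker\big(\ell:\widetilde H^{a-1}(X)(-1)\to H^{a+1}(X)\big),
\]
where $\widetilde H^\bullet$ is reduced cohomology. Then there is an exact sequence of mixed Hodge modules
\[
0\to \cH^{\rm top}_X\otimes (K^a)^\vee\to\cH^{q_X-a-1}_\Sigma(\cO_{\PP^N})\to\cH^{\rm top}_X\otimes (P^a)^\vee\to0 .
\]
\end{introcor}

The new difficulty for singular $X$ is that $\Sigma\setminus X$ has the singularities of $X^{[2]}$, which can have components of different dimensions. The main step is a lower bound for the homological depth of $X^{[2]}$ (Theorem \ref{key}), obtained from the double point loci of general projections of $X$.

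Sect.~\ref{prelim} collects the facts on local cohomology that we need, and Sect.~\ref{geom} describes the family of $2$-secant lines. Sect.~\ref{hilb} contains the bound for $X^{[2]}$. In Sect.~\ref{final} we study $\Sigma$ along $X$, prove the results above, and give the examples.

Varieties are integral and defined over $\CC$. Sheaves are taken in the classical topology, and cohomology has rational coefficients. For a vector space $T$, the symbol $\PP(T)$ denotes the space of lines in $T$.

\section{Preliminaries on local cohomology}\label{prelim}

\subsection{Local cohomological dimension and Hodge filtrations}
For a constructible complex $K$ on an algebraic set $Z$, put
\[
\delta(K):=\inf\{j\mid\pH^j(K)\ne0\},\qquad \delta(Z):=\delta(\QQ_Z).
\]
The number $\delta(Z)$ is the rectified $\QQ$-homological depth. For $Z\subseteq\PP^N$ closed, \cite[Theorem 1]{RSW}, which goes back to \cite{Ogu}, states that
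\begin{equation}\label{rsw}
\lcd(\PP^N,Z)=N-\delta(Z).
\end{equation}
Constant sheaves on locally closed subsets are always extended by zero. We use the following standard properties \cite{BBD,RSW}, often without comment.

\begin{enumerate}
\item[(P1)] In a distinguished triangle $K'\to K\to K''\xrightarrow{+1}$ we have $\delta(K)\ge\min\{\delta(K'),\delta(K'')\}$ and $\delta(K')\ge\min\{\delta(K),\delta(K'')+1\}$.
\item[(P2)] Fix a Whitney stratification adapted to $K$. Then $\delta(K)\ge c$ if and only if $H^j_z(K)=0$ for every stratum $S$, every $z\in S$ and every $j<c+\dim S$. In particular, a local system on $Z$ has $\delta\ge\delta(Z)$.
\item[(P3)] If $\cH^j(K)=0$ for $j<c$, then $\delta(K)\ge c$, and $\pH^c(K)$ is the subsheaf of sections of $\cH^c(K)$ with finite support.
\item[(P4)] Every component of $Z$ has dimension at least $\delta(Z)$. We have $\delta(Z)\ge1$ if and only if $Z$ has no isolated point. We have $\delta(Z)\ge2$ if and only if all components have dimension at least $2$ and each $z\in Z$ has arbitrarily small neighborhoods $V$ with $V\setminus\{z\}$ connected.
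\item[(P5)] The functors $Rj_*$, for $j$ an open immersion, and $Rf_!$, for $f$ affine, do not decrease $\delta$. Hence cutting $Z$ locally by one equation lowers $\delta(Z)$ by at most one. Finite direct images preserve $\delta$, pull-back by a smooth surjection adds the relative dimension, and $\delta(Z\times Z')=\delta(Z)+\delta(Z')$.
\end{enumerate}

In terms of the constant object $\QQ^H_Z$ of \cite{Sai} and the duality functor $\mathbb D$, the mixed Hodge module structure on local cohomology is given by
\begin{equation}\label{dual}
\cH^j_Z(\cO_{\PP^N})=\mathbb D\big(\pH^{N-j}(\QQ_Z^H)\big)(-N).
\end{equation}
Morphisms of mixed Hodge modules are strict for $F_\bullet$, so passing to a quotient does not raise the generation level. If $V$ is a non-zero mixed Hodge structure, the filtered $\mathcal D$-module $\mathcal M\otimes V^\vee$ is the direct sum over $p$ of $\dim\mathrm{Gr}_F^pV_\CC$ copies of $(\mathcal M,F_{\bullet-p})$. Thus
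\begin{equation}\label{gl}
\gl(\mathcal M\otimes V^\vee)=\gl(\mathcal M)+p(V).
\end{equation}

\subsection{Computing $\delta$ with a general flag}
The idea of reading perverse degrees from a general flag of linear sections comes from work of Beilinson and of de Cataldo--Migliorini \cite{dCM}. We need the following relative version.

\begin{lemma}\label{flag}
Let $Y$ be affine, let $\Psi\subseteq Y\times\PP^{N-1}$ be closed and non-empty, and let $b:\Psi\to Y$ be the projection. For a basis $f_1,\dots,f_N$ of linear forms, put
\[
\Psi_m=\Psi\cap\{f_1=\dots=f_m=0\},\qquad \cG_m=Rb_!\,\QQ_{\Psi_m\setminus\Psi_{m+1}}\quad(0\le m<N).
\]
\begin{enumerate}
\item We have $\delta(\cG_m)\ge\delta(\Psi)-m$. The same holds over each open subset of $Y$.
\item If the basis is general, then $\delta(\cG_m)=\delta(\Psi)-m$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (P5), since $\Psi_m\setminus\Psi_{m+1}$ is affine over $Y$.

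For (2), let $c=\delta(\Psi)$ and $M=\pH^c(\QQ_\Psi)$. Choose an irreducible component $S$ of $b(\operatorname{Supp}M)$, and let $m$ be the dimension of the general fiber of $\operatorname{Supp}M$ over $S$. By Bertini's theorem, the equations $f_1=\dots=f_m=0$ are transversal to a Whitney stratification of $\Psi$. So restriction to $\Psi_m$, shifted by $[-m]$, commutes with perverse cohomology. Hence $M'=M|_{\Psi_m}[-m]$ equals $\pH^{c-m}(\QQ_{\Psi_m})$, and the lower perverse cohomology vanishes.

Over a neighborhood of a general point of $S$, the support of $M'$ is non-empty, finite over $Y$, and disjoint from $\Psi_{m+1}$. Left exactness of the affine $!$-direct image then gives $\pH^{c-m}(\cG_m)=b_*M'\ne0$ on that neighborhood.
\end{proof}

\section{Geometry of secant varieties}\label{geom}

From now on we write
\[
d:=\delta(X)=N-\lcd(\PP^N,X),\qquad\text{so that } 1\le d\le n .
\]

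\subsection{The family of $2$-secant lines}
We use the construction familiar from the smooth case \cite{Ver,Ull}. Let $\Phi\subset X\times X^{[2]}$ be the universal subscheme, with projections $q:\Phi\to X$ and $\sigma:\Phi\to X^{[2]}$. Let $\mathbf P\to X^{[2]}$ be the $\PP^1$-bundle with fibers $\langle\xi\rangle$, and let $t:\mathbf P\to\Sigma$ be the natural map. Then $\Phi\subset\mathbf P$ is a relative Cartier divisor of degree two.

These families are restrictions of the corresponding smooth families over $(\PP^N)^{[2]}$, where the universal subscheme is $\Bl_\Delta(\PP^N\times\PP^N)$. We thus obtain a proper map
\[
b:\Phi\to X\times X,\qquad q=p_1\circ b .
\]
It is an isomorphism away from the diagonal $\Delta$, and its fiber over $(x,x)$ is $\PP(T_xX)$, where $T_xX$ is the Zariski tangent space. Put $E=b^{-1}(\Delta)$, and let $\eps\in H^2(\Phi)$ be the restriction of the class of the exceptional divisor of $\Bl_\Delta(\PP^N\times\PP^N)$. Exchanging the factors gives an involution $\iota$ of $\Phi$ which fixes $E$ pointwise. Topologically, $\sigma$ is the quotient by $\iota$.

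\begin{lemma}\label{off}
We have $t^{-1}(X)=\Phi$ as sets, and $t:\mathbf P\setminus\Phi\to\Sigma\setminus X$ is finite and bijective. Moreover,
\[
\delta(\Phi)=\delta(X^{[2]})=\delta(\Sigma\setminus X)-1 .
\]
\end{lemma}

\begin{proof}
All subschemes of $X$ of length at most four are linearly independent. Hence $\langle\xi\rangle$ meets $X$ only in $\xi$. For $\xi\ne\xi'$, the lines $\langle\xi\rangle$ and $\langle\xi'\rangle$ are disjoint if $\xi\cap\xi'=\emptyset$. Otherwise they span a plane and meet only at the point $\xi\cap\xi'$. As $t$ is proper, the first assertion follows.

The map $\mathbf P\setminus\Phi\to X^{[2]}$ is smooth and surjective of relative dimension one, which gives the last equality. Since $\Phi$ is a Cartier divisor in $\mathbf P$, we have $\delta(\Phi)\ge\delta(\mathbf P)-1=\delta(X^{[2]})$. The opposite inequality holds because $\QQ_{X^{[2]}}$ is a direct summand of $\sigma_*\QQ_\Phi$.
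\end{proof}

\begin{lemma}\label{lci}
If $X'\subseteq X$ is open and lci, then $\delta(b^{-1}(X'\times X'))\ge2n$. If $X$ is lci and $\dim E<2n$, for instance if $X$ has only hypersurface singularities, then $\Sigma=\Sigma'$.
\end{lemma}

\begin{proof}
The bound is clear away from $E$. Near a point of $X'$, write $X'=\{g_1=\dots=g_r=0\}$ inside a smooth variety $W$ of dimension $n+r$. Let $e$ be a local equation of the exceptional divisor of $\Bl_\Delta(W\times W)$. Then $\Phi$ is cut out in this smooth variety by the $2r$ functions $g_i(u)$ and $(g_i(u)-g_i(u'))/e$, so (P5) applies. Under the second hypothesis, (P4) shows that no component of $\Phi$ lies in $E$.
\end{proof}

\subsection{The fibers of $q$}
Let $F_x=q^{-1}(x)$, and let $\eta=c_1(\cO_{\mathbf P}(\Phi)|_\Phi)\in H^2(\Phi)$. We pull classes on $X$ back to $\Phi$ and to $F_x$ by $p_2\circ b$.

\begin{lemma}\label{fiber}
Let $x\in X$ and $e_x=\dim T_xX$. Then
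\[
H^\bullet(F_x)=\widetilde H^\bullet(X)\oplus\bigoplus_{i=0}^{e_x-1}\QQ\,\eps^i,\qquad \eps\cdot\widetilde H^\bullet(X)=0,\qquad \eta|_{F_x}=2\eps-\ell\ne0 .
\]
In particular, the sheaf $R^j:=R^jq_*\QQ_\Phi$ is constant for $j\le2n-1$.
\end{lemma}

\begin{proof}
We have $F_x\setminus\PP(T_xX)\cong X\setminus\{x\}$, and the compactly supported cohomology of this space is $\widetilde H^\bullet(X)$. The class $\eps$ vanishes on it, and generates the cohomology ring of $\PP(T_xX)$. This proves the first two formulas. Since $e_x\ge n$, in each degree $j\le 2n-1$ the same global classes restrict to a basis on every fiber. So $R^j$ is constant.

It is enough to compute $\eta$ over $(\PP^N)^{[2]}$. Let $\ell_1,\ell_2$ be the hyperplane classes of the two factors. The relative canonical class of $\sigma$ is $\eps$. The first Chern class of $\sigma_*q^*\cO(1)$ pulls back to $\ell_1+\ell_2-\eps$, so the relative canonical class of the $\PP^1$-bundle restricts to $\ell_2-\ell_1-\eps$ on $\Phi$. Adjunction gives $\eta=\ell_1-\ell_2+2\eps$.

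Finally, $2\eps-\ell$ is non-zero on $\PP(T_xX)$ if $e_x\ge2$. If $e_x=1$, then $F_x\cong X$ is a curve on which this class has degree $2-\deg X<0$.
\end{proof}

\section{The homological depth of $X^{[2]}$}\label{hilb}

\subsection{Statement of the key result}

\begin{theorem}\label{key}
We have $\delta(X^{[2]})\ge\min\{2d,n+1\}$. If $n\ge2$, then moreover:
\begin{enumerate}
\item if $X$ has no corank one point, then $\delta(X^{[2]})\ge\min\{2d,n+2\}$;
\item if $X$ has a corank one point, then $\delta(X^{[2]})\le n+1$.
\end{enumerate}
\end{theorem}

By Lemma \ref{off} we may work with $\Phi$ in place of $X^{[2]}$. Any two points of $X$ lie in a common affine chart $X_0=X\cap\CC^N$, so it suffices to work over $Y=X_0\times X_0$. There $\Phi$ is the set
\[
\{(u,u',[v])\in Y\times\PP^{N-1}\mid u-u'\in\CC v,\text{ and }v\in T_uX\text{ if }u=u'\}.
\]

\subsection{The complexes $\cG_m$}
Choose general linear forms $f_1,\dots,f_N$ on $\CC^N$, and define $\Phi_m$ and $\cG_m$ as in Lemma \ref{flag}. Let $\pi_m=(f_1,\dots,f_m):X_0\to\CC^m$. By Noether normalization, $\pi_n$ is finite. Put
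\begin{gather*}
k_m(x)=\dim\ker(d\pi_m|_{T_xX}),\qquad Z_m=X_0\times_{\CC^m}X_0,\\
D_m=b(\Phi_m)=(Z_m\setminus\Delta)\cup\{(x,x)\mid k_m(x)>0\}.
\end{gather*}
The set $D_m$ is closed in $Y$, and it equals $Z_m$ for $m<n$. By (P5),
\begin{equation}\label{Z}
\delta(Z_m)\ge2d-m,\qquad\delta(\QQ_{Z_m\setminus Z_{m+1}})\ge2d-m .
\end{equation}
Restriction to $\Delta\cong X_0$ gives a distinguished triangle
\begin{equation}\label{tri}
\QQ_{Z_m\setminus Z_{m+1}}\to\cG_m\to\cG_m|_\Delta\xrightarrow{+1}.
\end{equation}
For $m<n$, let $U_m\subseteq X_0$ be the open set of smooth points at which $\pi_{m+1}$ is a submersion.

\begin{lemma}\label{G}
The following statements hold:
\begin{enumerate}
\item The cohomology sheaves of $\cG_m$ lie in even non-negative degrees, and $\cH^0(\cG_m)=\ker(\QQ_{D_m}\to\QQ_{D_{m+1}})$. For $i>0$, the sheaf $\cH^{2i}(\cG_m)$ can have non-zero stalks only at points $(x,x)$ with $k_m(x)=i+1$.
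\item Suppose $r=n-m\ge1$. Then $\cG_m|_\Delta$ has no cohomology in degrees below $2r-2$, and $\cH^{2r-2}(\cG_m|_\Delta)\cong\QQ_{U_m}$. Consequently $\delta(\cG_m)\ge\min\{2d-m,\,2r-1\}$.
\item If $e_x\le n+1$, then $\delta(\cG_m)\ge2n-m$ near $(x,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of $\Phi_m\to D_m$ are projective spaces. A non-empty fiber of $\Phi_m\setminus\Phi_{m+1}\to Y$ is a point away from $\Delta$, and an affine space of dimension $k_m(x)-1$ over $(x,x)$. This gives (1).

For (2), note that $k_m(x)\ge r$ for all $x$. The stalk in degree $2r-2$ is non-zero exactly when $k_m(x)=r$ and $k_{m+1}(x)=r-1$, that is, when $x\in U_m$. Over $U_m$ the fibers form a bundle of affine spaces, which identifies the sheaf. Since $\QQ_{U_m}$ has no non-zero section with finite support, (P3) gives $\delta(\cG_m|_\Delta)\ge2r-1$. Now use \eqref{Z} and \eqref{tri}.

In (3), $X$ is smooth or a hypersurface near $x$, so Lemmas \ref{lci} and \ref{flag}(1) apply.
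\end{proof}

\subsection{Double points of projections}
The connectedness of fiber products was used to study ramification by Fulton--Hansen and by Gaffney--Lazarsfeld \cite{FH,GL}. The next lemma is in the same spirit.

\begin{lemma}\label{double}
The following statements hold:
\begin{enumerate}
\item Every component of $D_n$ has dimension $n$. In particular, $\delta(D_n)\ge1$.
\item If $n\ge2$, then $\delta(D_{n+1})\ge1$.
\item If $2d\ge n+2$, then $\delta(D_n)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\in X_0$, let $\Omega\subset\CC^n$ be a small ball centered at $\pi_n(x)$, and let $V$ be the connected component of $\pi_n^{-1}(\Omega)$ containing $x$. Then $V\to\Omega$ is finite, of some degree $\mu$, and $x$ is the only point over the center. Each irreducible germ of $V$ has dimension $n$, so it maps onto a germ of $\Omega$. Let $V'\to\Omega'$ be the covering obtained by removing the branch locus.

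(1) If $\mu=1$, then $V\cong\Omega$ because $\Omega$ is normal, and so $(x,x)\notin D_n$. If $\mu\ge2$, then $(x,x)$ is a limit of pairs of distinct points in an unramified fiber of $\pi_n$. The points of $Z_n\setminus\Delta$ are also such limits, since $\pi_n$ is open. Thus $D_n$ is the closure of the $n$-dimensional manifold formed by these pairs.

(2) We must exclude isolated points. The components of $Z_{n+1}$ have dimension at least $n-1\ge1$, so an isolated point of $D_{n+1}$ has the form $(x,x)$. For small $\Omega$, the finite map $\pi_{n+1}:V\to\Omega\times\CC$ is then injective, and it is unramified away from $x$. So it is an isomorphism onto its reduced image $W$ away from $x$.

The hypersurface $W$ is Cohen--Macaulay of dimension $n\ge2$. Therefore every holomorphic function on $V$, viewed on $W\setminus\{\pi_{n+1}(x)\}$, extends to $W$. As $V$ is reduced, this gives $V\cong W$. Hence $k_{n+1}(x)=0$, a contradiction.

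(3) The hypothesis implies $n\ge d\ge2$. Away from $\Delta$ the claim follows from \eqref{Z}. By (1) and (P4), it remains to show that
\[
D^\circ=\big(D_n\cap(V\times V)\big)\setminus\{(x,x)\}
\]
is connected when $\mu\ge2$. Note that $V\setminus\{x\}$ is connected, because $d\ge2$.

Let $S$ be the fiber of $V'$ over a base point $o\in\Omega'$. Consider paths $\lambda:[0,1]\to\Omega\setminus\{\pi_n(x)\}$ with $\lambda(0)=o$ and $\lambda([0,1))\subset\Omega'$. Lifting $\lambda$ gives an end point map $e_\lambda:S\to V\setminus\{x\}$. Join two elements $s,s'\in S$ by an edge if $e_\lambda(s)=e_\lambda(s')$ for some $\lambda$.

We claim that this graph is connected. The group $\pi_1(\Omega')$ is generated by meridians around general points of the branch divisor, and a meridian sends each vertex to itself or to a neighbor. So each connected component $S_i$ of the graph is stable under monodromy. It therefore determines a union of components of $V'$, whose closure we call $V_i$. The $V_i$ cover $V$. Suppose $z\in V_i\cap V_j$ with $z\neq x$. For a path $\lambda$ ending at $\pi_n(z)$, the point $z$ lies in both $e_\lambda(S_i)$ and $e_\lambda(S_j)$, so $i=j$. The claim now follows from the connectedness of $V\setminus\{x\}$.

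A pair $(s_1,s_2)$ of distinct elements of $S$ is joined inside $D^\circ$ to $(e_\lambda(s_1),e_\lambda(s_2))$. If $\theta$ is the transposition of an edge defined by $\lambda$, then $e_\lambda\circ\theta=e_\lambda$. Hence $(s_1,s_2)$ and $(\theta s_1,\theta s_2)$ lie in the same connected component of $D^\circ$. The transpositions along the edges of a connected graph generate the symmetric group, so all such pairs lie in one component. By the proof of (1), that component is dense in $D^\circ$, hence equal to it.
\end{proof}

\subsection{Recognizing corank one points}
Given $x\in X_0$, a superscript $\circ$ will now denote the part of a space lying over a small punctured conical neighborhood of $(x,x)$ in $Y$. If $x$ is isolated in $X_0\setminus U_{n-2}$, then $b:\Phi_{n-1}^\circ\to Z_{n-1}^\circ$ is a homeomorphism. We may then regard $\eps$ as a class on $Z_{n-1}^\circ$.

\begin{lemma}\label{disc}
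Assume $d\ge2$. Let $x$ be a singular point of $X_0$ which is isolated in $X_0\setminus U_{n-2}$. If $\eps=0$ in $H^2(Z_{n-1}^\circ)$, then $x$ is a corank one point.
\end{lemma}

\begin{proof}
The singularity at $x$ is isolated. Since $d\ge2$, the germ $(X,x)$ is irreducible. Write $\pi=\pi_{n-1}$ and $f=f_n$, and translate so that both vanish at $x$. Choose a small $\rho>0$, and then a much smaller ball $B\subset\CC^{n-1}$ around $0$. Let $V$ be the connected component of $\pi_n^{-1}(B\times\{|f|\le\rho\})$ containing $x$, and put $V_s=V\cap\pi^{-1}(s)$.

The germ of $V_0$ is a curve that is smooth away from $x$. So we may assume that $V_0$ is contractible, and that $\pi_n$ is an unramified covering over $B\times\{\rho/2\le|f|\le\rho\}$. As $V\to B$ is proper and $B$ is small, $H_1(V)=H_1(V_0)=0$. Over $B\setminus\{0\}$, the map $\pi$ is a fiber bundle. Its fibers are compact Riemann surfaces, each component of which has non-empty boundary. Through each point $z$ with $|f(z)|=\rho$ there passes a section $\varsigma_z:B\to V$ along which $f$ is constant.

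\smallskip
\noindent\emph{Step 1: $V_s$ is a disc for $s\ne0$.}
Let $\gamma$ be a $1$-cycle in the interior of $V_s$. Let $\beta$ be a relative $1$-cycle of $(V_s,\partial V_s)$ transversal to $\gamma$, and write $\partial\beta=\sum n_z\,z$. Since $H_1(V)=0$ and $\{|f|=\rho\}$ has a collar, we have $\gamma=\partial\Gamma$ for a $2$-chain $\Gamma$ in $V\cap\{|f|<\rho\}$. Let $\Gamma_z$ be the image of $\Gamma$ under $u\mapsto(\varsigma_z(\pi(u)),u)$. This is a chain in $Z_{n-1}^\circ\setminus\Delta$ with boundary $z\times\gamma$. Therefore
\[
\zeta=\beta\times\gamma-\sum n_z\Gamma_z
\]
is a $2$-cycle in $Z_{n-1}^\circ$.

The class $\eps$ is the Chern class of a line bundle with a section that vanishes only on $\Delta$. On $V_s\times V_s$ this section cuts out the reduced diagonal. Hence $0=\langle\eps,\zeta\rangle=\pm\,\beta\cdot\gamma$. Lefschetz duality gives $H_1(V_s)=0$, so $V_s$ is a disjoint union of discs.

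The sections $\varsigma_z$ show that monodromy preserves each of these discs. On the other hand, $V\setminus V_0$ is connected, being the complement of a proper analytic subset in the connected manifold with boundary $V\setminus\{x\}$. So there is just one disc.

\smallskip
\noindent\emph{Step 2: the normalization is smooth over $B$.}
By Step 1, the covering over $B\times\{\rho/2\le|f|\le\rho\}$ is connected, say of degree $\mu$. With $w=f^{1/\mu}$, the map $(\pi,w)$ identifies it with the product of $B$ and an annulus. Glue in the product of $B$ and a disc around $w=\infty$, and normalize. We obtain a proper map $W\to B$, with $W$ normal, which is a $\PP^1$-bundle over $B\setminus\{0\}$. The central fiber $W_0$ is generically reduced. It is irreducible, because each component of $V_0$ meets the connected annulus.

Suppose $n=2$. Then $W$ is Cohen--Macaulay and flat over $B$. So $W_0$ is an integral curve of arithmetic genus $0$, and $W\to B$ is smooth.

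Suppose $n\ge3$. Take three disjoint sections $w=w_0$, $w=w_1$ and $w=\infty$. Over $B\setminus\{0\}$ there is a unique holomorphic map $g$ to $\PP^1$ which is an isomorphism on each fiber and takes the values $0,1,\infty$ on these sections. As $W_0$ has codimension at least $2$ in the normal space $W$, the function $g$ extends holomorphically to $W\setminus\{w=\infty\}$. Likewise $g/w$ extends to a neighborhood of $\{w=\infty\}$. On this section $g/w$ has no zero over $B\setminus\{0\}$, hence no zero at all. So $(\pi,g):W\to B\times\PP^1$ is holomorphic, proper and bimeromorphic, and it is non-constant on $W_0$. It is thus finite, and so an isomorphism.

In both cases $\widetilde X$ is smooth at the unique point over $x$, and $\pi\circ\nu$ is a submersion there. Hence $d\nu$ has rank at least $n-1$. The rank is not $n$, because $X$ is singular at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
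Let $c=\min\{2d,n+2\}$ in the situation of (1), and $c=\min\{2d,n+1\}$ otherwise. By Lemma \ref{flag}(2), the lower bounds follow once we show that
\begin{equation}\label{goal}
\delta(\cG_m)\ge c-m\quad\text{for all }m .
\end{equation}
This is trivial for $m\ge c$. By Lemma \ref{G}(2), it also holds for $m\le\min\{n-1,\,2n-1-c\}$. If $c\le n$, nothing remains to be checked.

\smallskip
\noindent\textbf{Case 1: $c=n+1$.} The remaining values are $m=n$ and $m=n-1$. By Lemma \ref{double}(1), the sheaf $\cH^0(\cG_n)\subseteq\QQ_{D_n}$ has no non-zero section with finite support. So $\delta(\cG_n)\ge1$. Next, Lemma \ref{G}(1) and \eqref{Z} give
\begin{equation}\label{H0}
\delta(\cH^0(\cG_{n-1}))\ge\min\{2d-n+1,\ \delta(D_n)+1\},
\end{equation}
and this is at least $2$. The other cohomology sheaves of $\cG_{n-1}$ lie in degrees $\ge2$, so $\delta(\cG_{n-1})\ge2$.

\smallskip
\noindent\textbf{Case 2: $c=n+2$.} Now $2d\ge n+2$, and the remaining values are $n-2\le m\le n+1$.

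For $m=n+1$, argue as in Case 1, using Lemma \ref{double}(2). For $m=n$, Lemma \ref{double} gives $\delta(\cH^0(\cG_n))\ge\min\{\delta(D_n),\delta(D_{n+1})+1\}\ge2$, whence $\delta(\cG_n)\ge2$.

For $m=n-1$, the right side of \eqref{H0} is now at least $3$. By (P3), $\delta(\cG_{n-1})\geq 2$, and $\pH^2(\cG_{n-1})$ embeds in the sheaf of finitely supported sections of $\cH^2(\cG_{n-1})$. It is thus supported at points $(x,x)$ with $k_{n-1}(x)=2$. At such points $e_x\le n+1$, so it vanishes by Lemma \ref{G}(3).

Finally let $m=n-2$, and write $\cG=\cG_{n-2}$ and $U=U_{n-2}$. By Lemma \ref{G}(2) we have $\delta(\cG)\ge3$, and we must show that $\pH^3(\cG)=0$. From \eqref{Z}, \eqref{tri}, Lemma \ref{G} and $d\ge2$ we get
\[
\pH^3(\cG)\hookrightarrow\pH^3(\cG|_\Delta)\cong\pH^1(\QQ_U)\cong\pH^0(\QQ_{X_0\setminus U}).
\]
Suppose $\pH^3(\cG)\ne0$. Then $H^3_{(x,x)}(\cG)\neq0$ for some isolated point $x$ of $X_0\setminus U$. This point is singular, by Lemma \ref{G}(3). So $k_{n-2}(x)\ge3$, and the stalk of $\cG$ at $(x,x)$ lies in degrees $\ge4$. Therefore
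\[
H^2(\Phi_{n-2}^\circ,\Phi_{n-1}^\circ)=H^2(Y^\circ,\cG)\cong H^3_{(x,x)}(\cG)\ne0 .
\]
By \eqref{Z} and (P2), $H^1(\Phi_{n-1}^\circ)=H^1(Z_{n-1}^\circ)=0$ and $H^2(Z_{n-2}^\circ)=0$. The first vanishing shows that $H^2(\Phi_{n-2}^\circ)\to H^2(\Phi_{n-1}^\circ)$ is not injective.

The map $\Phi_{n-2}^\circ\to Z_{n-2}^\circ$ is a $\PP^1$-bundle over the connected set $\Delta^\circ$, and it is bijective elsewhere. So the second vanishing and the Leray spectral sequence give $H^2(\Phi_{n-2}^\circ)=\QQ\eps$. It follows that $\eps=0$ in $H^2(Z_{n-1}^\circ)$. By Lemma \ref{disc}, $x$ is a corank one point, contrary to the hypothesis of (1). This proves \eqref{goal}.

\smallskip
It remains to prove (2). Let $x\in X_0$ be a corank one point. For a general flag, $\pi_{n-1}\circ\nu$ is a submersion at $\nu^{-1}(x)$. So $U_{n-2}$ coincides with $X_0\setminus\{x\}$ near $x$. As $\nu$ is a homeomorphism near $x$, the spaces $Z_{n-2}$ and $Z_{n-1}$ are topological manifolds near $(x,x)$, of real dimensions $2n+4$ and $2n+2$. Hence $H^j_{(x,x)}(\QQ_{Z_{n-2}\setminus Z_{n-1}})=0$ for $j\le4$. By \eqref{tri} and Lemma \ref{G},
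\[
H^3_{(x,x)}(\cG_{n-2})\cong H^1_x(\QQ_{X_0\setminus\{x\}})\ne0 .
\]
Thus $\delta(\cG_{n-2})\le3$, and Lemma \ref{flag}(1) gives $\delta(\Phi)\le n+1$.
\end{proof}

\section{Local cohomology of the secant varieties}\label{final}

\subsection{The structure along $X$}
Let $i:X\to\Sigma$ and $k:\Phi\to\mathbf P$ be the inclusions, and put $\cB=Rq_*\QQ_\Phi$. By Lemma \ref{off} there is a distinguished triangle
\begin{equation}\label{MV}
\QQ_\Sigma\to i_*\QQ_X\oplus Rt_*\QQ_{\mathbf P}\to i_*\cB\xrightarrow{+1},
\end{equation}
which lifts to mixed Hodge modules. Applying $i^!$ gives
\[
i^!\QQ_\Sigma\to\QQ_X\oplus Rq_*k^!\QQ_{\mathbf P}\to\cB\xrightarrow{+1}.
\]
Restricting the Gysin morphism of the smooth families over $(\PP^N)^{[2]}$ yields a morphism $k_*\QQ_\Phi[-2]\to\QQ_{\mathbf P}$, or equivalently
\[
g:\QQ_\Phi[-2]\to k^!\QQ_{\mathbf P}.
\]
Its composition with $k^!\QQ_{\mathbf P}\to\QQ_\Phi$ is cup product with $\eta$. Put
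\[
\cC=\Cone\big(\QQ_X\oplus\cB[-2]\xrightarrow{(1,\eta)}\cB\big),\qquad \Theta=Rq_*\Cone(g).
\]
The octahedral axiom gives a distinguished triangle
\begin{equation}\label{oct}
\cC[-1]\to i^!\QQ_\Sigma\to\Theta\xrightarrow{+1},
\end{equation}
whose first arrow is compatible with the morphisms from $\cB[-1]$.

When $X$ is smooth, $g$ is an isomorphism and everything is governed by the action of $\eta$, as in \cite{OR,CDOR}. In general we need to bound the error term $\Theta$.

\begin{lemma}\label{theta}
We have $\delta(\Theta)\ge2d+1$.
\end{lemma}

\begin{proof}
Stratify $X$ compatibly with $\QQ_X$ and $\Theta$, and let $x$ lie in a stratum of dimension $s$. Write $F=F_x$ and $S=\sigma(F)\subseteq X^{[2]}$. The costalk of $\Theta$ at $x$ is the cone of
\[
g:R\Gamma_F(\Phi)[-2]\to R\Gamma_F(\mathbf P).
\]
The set $F$ is a section of the $\PP^1$-bundle $\mathbf P\to X^{[2]}$ over $S$. By relative Poincar\'e duality, integration along the fibers is therefore an isomorphism $R\Gamma_F(\mathbf P)\cong R\Gamma_S(X^{[2]})[-2]$.

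The Gysin morphism followed by integration along the fibers is a map of sheaves $\sigma_*\QQ_\Phi\to\QQ_{X^{[2]}}=(\sigma_*\QQ_\Phi)^\iota$. On the stalk at $\xi$ it is the sum over the points of $\xi$, counted with multiplicity. So it equals $1+\iota$. Since $\sigma^{-1}(S)=F\cup\iota F$, the costalk of $\Theta$ is $\Cone(\varphi)[-2]$, where
\[
\varphi=1+\iota:R\Gamma_F(\Phi)\to R\Gamma_{F\cup\iota F}(\Phi)^\iota .
\]
Taking invariants in the Mayer--Vietoris sequence for $F$ and $\iota F$, we obtain an exact sequence
\[
H^j_{F\cap\iota F}(\Phi)^-\to H^j_F(\Phi)\xrightarrow{\varphi}H^j_{F\cup\iota F}(\Phi)^\iota\to H^{j+1}_{F\cap\iota F}(\Phi)^-,
\]
where the minus sign denotes the $(-1)$-eigenspace of $\iota$.

Now $F\cap\iota F=b^{-1}(x,x)$. The involution acts trivially on $E$ and on $\Delta$. So the $(-1)$-eigenspaces do not change if $\QQ_\Phi$ is replaced by $\QQ_{\Phi\setminus E}$, or $\QQ_{X\times X}$ by $\QQ_{(X\times X)\setminus\Delta}=Rb_*\QQ_{\Phi\setminus E}$. Hence
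\[
H^\bullet_{F\cap\iota F}(\Phi)^-\cong H^\bullet_{(x,x)}(X\times X)^-\subseteq H^\bullet_x(X)\otimes H^\bullet_x(X).
\]
By (P2), the right side vanishes in degrees below $2(d+s)$. Thus $H^j_x(\Theta)=0$ for $j<2d+2s+1$, and (P2) finishes the proof.
\end{proof}

\begin{proposition}\label{alpha}
Let $a=1$; or let $a=2$ and assume that $n\ge2$ and $H^1(X)=0$. Then there is a morphism
\[
\alpha_a:H^a(X)\otimes i_*\QQ^H_X[-a-1]\to\QQ^H_\Sigma
\]
in the derived category of mixed Hodge modules such that
\[
\delta(\Cone\alpha_a)\ge\min\{d+a+2,\ 2d+1,\ \delta(X^{[2]})+1\}.
\]
\end{proposition}

\begin{proof}
Since $R^0=\QQ_X$, we have $\cH^j(\cC)=0$ for $j\le0$. For $j\ge1$ there is an exact sequence
\begin{equation}\label{HC}
0\to\coker(\eta:R^{j-2}\to R^j)\to\cH^j(\cC)\to\ker(\eta:R^{j-1}\to R^{j+1})\to0 .
\end{equation}
By Lemma \ref{fiber}, $\cH^j(\cC)$ is a local system for $j\le2n-2$. The sheaf $\cH^{2n-1}(\cC)$ is an extension of a subsheaf of a constant sheaf by a constant sheaf, so it has no non-zero section with finite support. By (P2) and (P3), the ordinary truncations satisfy
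\begin{equation}\label{trunc}
\delta(\tau_{\ge2n-1}\cC)\ge2n,\qquad\delta(\tau_{\ge a+1}\cC)\ge\min\{d+a+1,\,2n\}.
\end{equation}

A bounded complex of mixed Hodge structures is isomorphic in the derived category to the sum of its shifted cohomology groups. So pull-back by $p_2\circ b$ gives a morphism $H^a(X)\otimes\QQ_X[-a]\to\cB$ that lifts to mixed Hodge modules. Let $\alpha_a$ be its shift by $[-1]$, followed by the connecting morphism of \eqref{MV}. The underlying morphism factors as
\[
H^a(X)\otimes i_*\QQ_X[-a-1]\to i_*\cC[-1]\to i_*i^!\QQ_\Sigma\to\QQ_\Sigma .
\]

As $\eta$ is non-zero on every $F_x$, the sequence \eqref{HC} gives $\cH^1(\cC)=R^1=H^1(X)\otimes\QQ_X$. If $H^1(X)=0$ and $n\ge2$, it gives
\[
\cH^2(\cC)=\frac{H^2(X)\oplus\QQ\eps}{\QQ\,(2\eps-\ell)}\otimes\QQ_X\cong H^2(X)\otimes\QQ_X .
\]
So the cone of the first arrow is $i_*(\tau_{\ge a+1}\cC)[-1]$. The cone of the second is $i_*\Theta$. The cone of the third is the derived direct image of the constant sheaf on $\Sigma\setminus X$. We conclude by \eqref{trunc}, Lemma \ref{theta} and Lemma \ref{off}.
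\end{proof}

\subsection{Proofs of the main results}
Write $h=\delta(X^{[2]})$. Whenever $\delta(\Cone\alpha_a)\ge d+a+1$, the long exact sequence of perverse cohomology shows that $\delta(\Sigma)\ge d+a+1$ and that
\begin{equation}\label{inj}
H^a(X)\otimes i_*\pH^d(\QQ^H_X)\to\pH^{d+a+1}(\QQ^H_\Sigma)
\end{equation}
is injective. If $\delta(\Cone\alpha_a)\ge d+a+2$, then \eqref{inj} is an isomorphism.

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{rsw}, we must show that $\delta(\Sigma)=d+2$ in the cases (i)--(iii), and $\delta(\Sigma)=d+3$ otherwise. Theorem \ref{key} gives $h\ge\min\{2d,n+1\}\ge d+1$. Hence $\delta(\Cone\alpha_1)\ge d+2$, and $\delta(\Sigma)\ge d+2$ always holds. Also $\delta(\Sigma)\le h+1$, by Lemma \ref{off}.

In case (i), $X^{[2]}$ has a component of dimension $2$, so $h+1\le3=d+2$. In case (ii), the injection \eqref{inj} with $a=1$ gives $\pH^{d+2}(\QQ_\Sigma)\ne0$. In case (iii) with $n\ge2$, we have $d=n$, and Theorem \ref{key}(2) gives $h+1\le d+2$. So $\delta(\Sigma)=d+2$ in all three cases.

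Now suppose that none of (i)--(iii) holds. For each $x\in X$, the space $X\setminus\{x\}$ is connected, so $H^1_x(X)$ injects into $H^1(X)=0$. Thus small punctured neighborhoods of $x$ are connected, and $d\ge2$ by (P4). If $d\le n-1$, then $h\ge\min\{2d,n+1\}\ge d+2$. If $d=n$, then $X$ has no corank one point, and Theorem \ref{key}(1) gives $h\ge d+2$ again. Therefore $\delta(\Cone\alpha_2)\ge d+3$. Since $H^2(X)\neq0$, the injection \eqref{inj} with $a=2$ shows that $\delta(\Sigma)=d+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have just seen that $\delta(\Sigma)=d+a+1$ and that \eqref{inj} is injective. By \eqref{dual}, its dual is the required surjection. The inequality then follows from \eqref{gl}.

The hypothesis $\lcd(\PP^N,X)\le N-a-1$ means that $d\ge a+1$, that is, $2d\ge d+a+1$. By Proposition \ref{alpha}, the map \eqref{inj} is then an isomorphism as soon as $h\ge d+a+1$. Condition (1) says that $n+1\ge d+a+1$, and the inequality in (2) says that $n+2\ge d+a+1$. In both cases Theorem \ref{key} gives the bound on $h$. Under (3), Lemmas \ref{off} and \ref{lci} give $h\ge2n\ge d+a+1$.
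\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Perversity is equivalent to $\delta(\Sigma)=\dim\Sigma$, and $\dim\Sigma\ge2n+1$ by Lemma \ref{off}. By Theorem \ref{A} and its proof, $\delta(\Sigma)=2n+1$ for the curves and surfaces in the statement, and $\delta(\Sigma)\le2n$ for all other $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Here $d=n$ and $h\ge2n$. By \eqref{oct} and Lemma \ref{theta}, the cone of $i_*\cC[-1]\to\QQ_\Sigma$ has $\delta\ge2n+1$. Local systems on $X$ are perverse after a shift by $n$. So \eqref{trunc} gives
\[
\pH^{n+a+1}(\QQ_\Sigma)\cong i_*\pH^{n+a}(\cC)\cong i_*\cH^a(\cC)[n]\qquad(a\le n-1).
\]
Similarly $\pH^{n+j}(\cB)=R^j[n]$ for $j\le n-1$.

By Lemma \ref{fiber}, $\eta$ acts as $-\ell$ on $\widetilde H^\bullet(X)\subset H^\bullet(F_x)$, and as $2\eps$ on the quotient. The latter action maps degree $j-2$ isomorphically onto degree $j$ for $1\le j\le2n-2$. So for $j=a$ the outer terms of \eqref{HC} are $P^a\otimes\QQ_X$ and $K^a\otimes\QQ_X$.

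The Gysin morphism lifts to mixed Hodge modules, with source $\QQ^H_\Phi(-1)[-2]$. Hence so do $\cC$, the triangle \eqref{oct}, and the sequence \eqref{HC} shifted by $[n]$. Now apply \eqref{dual}.
\end{proof}

\subsection{Sharpness}\label{sharp}

\begin{example}\label{ex1}
Let $n\ge2$. Project the third Veronese embedding of $\PP^n$ from a point of a tangent line other than the point of tangency. By Lemma \ref{off}, the center lies on no other $2$-secant line. So the projection is injective, and it is an immersion except at one point, where its differential has rank $n-1$. The image $X$ is homeomorphic to $\PP^n$ and has a corank one point.

For any $3$-very ample embedding of $X$, condition (iii) holds while (i) and (ii) fail. Thus $\lcd(\PP^N,\Sigma)=q_X-2$, whereas the value for $\PP^n$ itself is $q_X-3$. In particular, $\delta(\Sigma)$ is not determined by the topology of $X$.
\end{example}

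\begin{example}\label{ex2}
Let $C$ be a smooth curve of genus $g\ge4$, embedded by $|K_C+D|$, where $D$ is a general effective divisor of degree $4$. By Riemann--Roch, this embedding is $2$-very ample, and $D$ is the only linearly dependent subscheme of length four. So there are exactly three points outside $C$ which lie on two $2$-secant lines. At such a point $v$, the secant variety of $C$ has two branches $S_1,S_2$ meeting only at $v$. Its depth $\delta$ is therefore $1$ rather than $3$. Hence $3$-very ampleness cannot be replaced by $2$-very ampleness in Theorem \ref{A}.

Now let $X$ be the projective cone over $C$, with vertex $x$. It is a normal surface, since $\deg C=2g+2$ makes $C$ projectively normal, and $H^1(X)=0$. Let $\Phi'$ be the closure of $\Phi\setminus E$. In the affine cone, consider the pairs $u\neq u'$ whose direction $[u-u']$ is close to $v$. They form two disjoint $\iota$-stable families, one for each $2$-secant line of $C$ through $v$. Their closures add only the sets $\{(x,x)\}\times S_1$ and $\{(x,x)\}\times S_2$, so they meet only at $(x,x,v)$.

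Thus $\delta(\sigma(\Phi'))=1$. For every $3$-very ample embedding of $X$ we get $\lcd(\PP^N,\Sigma')\ge N-2$, while Theorem \ref{A} gives $\lcd(\PP^N,\Sigma)=N-5$.
\end{example}

\begin{example}\label{ex3}
Let $X$ be the projective cone over the Veronese surface, with vertex $x$. It is normal with quotient singularities, so $n=d=3$, and $H^1(X)=0$. All limits at $x$ of secant and tangent directions lie on the secant cubic of the Veronese surface. Hence $\PP(T_xX)\cong\PP^5$ is an irreducible component of $X^{[2]}$, and the bound $n+2$ in Theorem \ref{key}(1) is attained. Here $\delta(\Sigma)=\delta(\Sigma\setminus X)=6$. So $\cH^{\rm top}_\Sigma$ is not supported on $X$, and the surjection in Theorem \ref{B} is not an isomorphism.
\end{example}

\begin{thebibliography}{CDOR}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

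\bibitem[Bro]{Bro} D.~Brogan, \emph{Invariants of the singularities of secant varieties of curves}, arXiv:2408.16736.

\bibitem[BBF]{BBF} W.~Buczy\'nska, J.~Buczy\'nski and \L.~Farnik, \emph{Cactus varieties of sufficiently ample embeddings of projective schemes have determinantal equations}, arXiv:2412.00709.

\bibitem[BGL]{BGL} J.~Buczy\'nski, A.~Ginensky and J.~M.~Landsberg, \emph{Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture}, J. Lond. Math. Soc. \textbf{88} (2013), 1--24.

\bibitem[CDOR]{CDOR} Q.~Chen, B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{Hodge theory of secant varieties}, arXiv:2602.04038.

\bibitem[CS]{CS} C.-C.~Chou and L.~Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018), 2844--2865.

\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. \textbf{171} (2010), 2089--2113.

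\bibitem[FH]{FH} W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem[GL]{GL} T.~Gaffney and R.~Lazarsfeld, \emph{On the ramification of branched coverings of $\PP^n$}, Invent. Math. \textbf{59} (1980), 53--58.

\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[Ogu]{Ogu} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{98} (1973), 327--365.

\bibitem[OR]{OR} S.~Olano and D.~Raychaudhury, \emph{On the local cohomology of secant varieties}, arXiv:2407.16688.

\bibitem[ORS]{ORS} S.~Olano, D.~Raychaudhury and L.~Song, \emph{Singularities of secant varieties from a Hodge theoretic perspective}, arXiv:2310.09391.

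\bibitem[RSW]{RSW} T.~Reichelt, M.~Saito and U.~Walther, \emph{Topological calculation of local cohomological dimension}, arXiv:2108.12896.

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Ull]{Ull} B.~Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016), 631--647.

\bibitem[Ver]{Ver} P.~Vermeire, \emph{Some results on secant varieties leading to a geometric flip construction}, Compositio Math. \textbf{125} (2001), 263--282.

\end{thebibliography}

\end{document}
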